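# Griffiths Singularities of Unbounded Strength in Quantum Ising Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the Griffiths singularities of the nearest-neighbor Ising spin glass in a transverse field $\Gamma$, in any dimension $d\ge2$. The couplings are $\mathrm{sgn}(g)|g|^W$ with $g$ Gaussian, so $W=1$ is the usual model. When $\Gamma^{1/W}$ exceeds a constant, correlations decay exponentially in space, and the tail of the local susceptibility lies between two power laws. These give a dynamical exponent $z$ of order $W/\Gamma^{2/W}$. For large $W$ and $\Gamma^{1/W}$ the bounds meet, and $z\simeq dW/(e\Gamma^{2/W})$. For large $W$, both the linear and the non-linear susceptibility diverge inside the disordered phase, and we locate the two thresholds. At the critical point $z\ge cW$. The critical dynamical exponent is therefore either infinite or not universal.

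## I. INTRODUCTION

A random magnet that is disordered as a whole still contains rare regions that are locally ordered [1]. At $T=0$ such a region reverses by tunneling, in a time exponential in its volume. Its probability is exponentially small in the same volume, so power laws result. In the random Ising chain the corresponding dynamical exponent $z$ grows without limit near the transition, and the average susceptibility diverges well inside the disordered phase [2].

For spin glasses in $d\ge2$, the strength of these effects has been debated for thirty years. Rieger and Young [3] simulated the two-dimensional Gaussian model. They found power-law tails for the local susceptibilities, and a non-linear susceptibility that diverges in part of the disordered phase. The linear susceptibility stayed finite there, and $z$ approached a critical value near 1.5. Parallel simulations [4] and later series expansions [5] gave a similar picture. Strong-disorder arguments [6] and other numerical work [7] point instead to $z=\infty$ at criticality. The largest simulations find a divergent linear susceptibility in the paramagnet, and a critical gap that closes faster than any power of the size [8,9].

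All of this evidence is numerical or approximate. For random *ferromagnets*, percolation methods prove exponential decay in space together with slow decay in time [10], and diluted ferromagnets have a simple strong-disorder transition [11]. In a ferromagnet, correlation inequalities ensure that the surroundings can only strengthen a rare region. In a spin glass they can break it up.

Here we prove power-law bounds in both directions for the frustrated model. They cover Gaussian couplings at large field, and they become asymptotically exact for broad distributions. They show that the linear susceptibility can diverge in the disordered phase in every $d\ge2$. The lower bounds hold at every field, including the critical one, where they exclude any finite universal value of $z$.

## II. THE MODEL

On a periodic lattice of $L^d$ sites, let

$$
\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\sigma^z_i\sigma^z_j-\Gamma\sum_i\sigma_i^x .\tag{1}
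$$

The couplings are independent copies of a symmetric variable $J$. We assume that $\mathrm{Prob}(|J|\le t)\ge t^a$ for some $a$ and all small $t$. Our main example is

$$
J=\mathrm{sgn}(g)\,|g|^W,\qquad W\ge1,\qquad \gamma\equiv\Gamma^{1/W},\tag{2}
$$

with $g$ a standard Gaussian. We also allow each bond to be removed with probability $p_0\in[0,1/2]$. The couplings of Ref. [3] correspond to $W=1$ and $p_0=0$. Disorder averages are written $[\cdots]_{\rm av}$.

At inverse temperature $\beta=1/T$ the spins become periodic world lines $S_i(\tau)=\pm1$. Their weight is $\exp\int\sum J_{ij}S_iS_j\,d\tau$, times a factor $\Gamma$ for each flip. With $m_i=\int_0^\beta S_i\,d\tau$, define

$$
C(\tau)=\langle S_i(0)S_i(\tau)\rangle\ge0,\qquad
\chi=\frac{\langle m_i^2\rangle}{\beta},\qquad
\chi_{\rm nl}=\frac{3\langle m_i^2\rangle^2-\langle m_i^4\rangle}{6\beta}.\tag{3}
$$

These are the autocorrelation and the local linear and non-linear susceptibilities. By gauge symmetry, $[\chi]_{\rm av}$ also equals the average uniform susceptibility. The gap of $\mathcal H$ is $\Delta$.

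We call the system *disordered* if, at $T=0$,

$$
|\langle\sigma_i^z\sigma_j^z\rangle|\le2e^{-|i-j|/4}\quad\text{for }|i-j|\ge r_i,\tag{4}
$$

where every moment of the random length $r_i$ is bounded uniformly in $L$. This keeps $\sum_j[\langle\sigma^z_i\sigma^z_j\rangle^2]_{\rm av}$ bounded, so there is no spin glass order. The critical field $\Gamma_c$ is the infimum of the fields above which this sum is bounded.

## III. THEORY

The phenomenological theory [3,12] predicts

$$
\mathrm{Prob}(\chi>x)\sim\mathrm{Prob}(\chi_{\rm nl}>x^3)\sim x^{-d/z},\qquad \Delta\sim L^{-z}.
$$

We bracket $d/z$ between two numbers $\lambda_-$ and $\lambda_+$.

### A. Rare regions at any field

Put $C_0=10^7$ and

$$
\lambda_+=\inf_{K>C_0\Gamma}\frac{\ln[2^d/\mathrm{Prob}(|J|\ge K)]}{\ln(K/C_0\Gamma)} .\tag{5}
$$

**Proposition 1.** *Let $\Gamma>0$ and $\lambda>\lambda_+$. For all large $x$, all $L\ge\ln x$ and $2x\le\beta\le\infty$,*

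$$
[C(x)]_{\rm av}\ge x^{-\lambda},\qquad \mathrm{Prob}(\chi\ge x)\ge x^{-\lambda}.
$$

*The bound $\mathrm{Prob}(\chi_{\rm nl}\ge x^3)\ge x^{-\lambda}$ holds for $\beta=2x$. It holds for all $\beta\ge2x$ if $\mathrm{Prob}(J=0)>0$. Finally, $\Delta\le L^{-d/\lambda}$ with probability tending to one as $L\to\infty$.*

*Proof.* Take a cube $Q$ of $n=\ell^d$ sites, and a path $v_1,\dots,v_n$ that visits each site once. Fix $K>C_0\Gamma$. Call $Q$ *good* if, in some gauge:

- $J\ge K$ on every bond of the path;
- $J\ge0$ on the other bonds inside $Q$;
- the sum of $|J|$ over the bonds leaving $Q$ is at most $K/2$.

The last condition costs only $e^{-O(\ell^{d-1}\ln\ell)}$. Hence

$$
\mathrm{Prob}(Q\text{ good})\ge[2^{-d}\,\mathrm{Prob}(|J|\ge K)]^n e^{-o(n)}.\tag{6}
$$

We show that, whatever the couplings outside a good cube, at the site $v_1$ and for $\beta\ge20/K$,

$$
C(\tau)\ge0.9\quad\text{for }0\le\tau\le\min\{\beta,\ K^{-1}(K/C_0\Gamma)^n\}.\tag{7}
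$$

The method is a Peierls argument based on Hölder's inequality, in the spirit of Ref. [13].

*Step 1: cost of defects.* Divide time into $L_\tau$ slabs of width $\delta\in[5/K,10/K]$. For each slab $k$ choose a set $U_k$ of path sites and a set $I_k$ of path bonds. Consider the event that, for every $k$, each site of $U_k$ flips in slab $k$ and each bond of $I_k$ is unsatisfied throughout slab $k$.

Form $\mathcal H_k$ from $\mathcal H$ by reversing the couplings in $I_k$ and raising the field on $U_k$ to $1/\delta$. Comparing weights path by path, the restricted transfer matrix of slab $k$ is at most

$$
(\Gamma\delta)^{|U_k|}e^{-2K\delta|I_k|}\,e^{-\delta\mathcal H_k},
$$

entry by entry.

Let $Z=\mathrm{Tr}\,e^{-\beta\mathcal H}$. Raising the fields multiplies $Z$ by at most $e^{\beta|U_k|/\delta}$. The partition function of the isolated cube is a power series in its couplings with non-negative coefficients, as is seen in the $\sigma^x$ basis. Reversing couplings therefore cannot increase it. Detaching and reattaching the cube costs at most $e^{\beta K}$, and is needed only if $I_k\neq\emptyset$. Thus

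$$
\mathrm{Tr}\,e^{-\beta\mathcal H_k}\le Z\,e^{\beta|U_k|/\delta+\beta K|I_k|}.
$$

Hölder's inequality, $\mathrm{Tr}\prod_ke^{-\delta\mathcal H_k}\le\prod_k(\mathrm{Tr}\,e^{-\beta\mathcal H_k})^{1/L_\tau}$, now bounds the probability of the event by

$$
\prod_k u^{|U_k|}e^{-5|I_k|},\qquad u=e\Gamma\delta\le28\,\Gamma/K.\tag{8}
$$

*Step 2: contours.* The spins $s(j,k)=S_{v_j}(k\delta)$ live on a cylinder. Draw a horizontal dual edge where $s(j,k)\ne s(j,k+1)$, and a vertical one where $s(j,k)\neq s(j+1,k)$. A horizontal edge requires a flip of $v_j$ in slab $k$. A vertical edge requires that the bond be unsatisfied throughout slab $k$, or that one of its two sites flip there.

Fix a dual trail with $h$ horizontal and $v$ vertical edges. At most $2h$ of the vertical edges can share a flip with a horizontal edge. Of the rest, keep those with even $j$ or those with odd $j$, whichever are more numerous. These involve distinct defects. Since $2u+e^{-5}\le1/64$, Eq. (8) shows that the trail is present with probability at most $u^h8^{2h-v}$.

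At most $4^{h+v}$ such trails start at a given boundary edge. Their total probability is at most $y^h2^{-v}$, where

$$
y=256u\le10^{-3}C_0\Gamma/K .
$$

Suppose $s(1,0)\ne s(1,k)$. Then an odd number of trails' ends lie on the boundary $j=1$ in the slabs $0\le k'<k$. Interior dual vertices have even degree, so one of these trails has its other end elsewhere. If it reaches the opposite boundary, then $h\ge n$. If it returns to $j=1$ outside these slabs, then $v\ge\min(k'+1,k-k')$. The two cases have total probability at most $4ky^n+8y$. Times between slab boundaries add at most $u$. For $\tau$ as in Eq. (7), the sum is below $0.01$, which proves Eq. (7).

*Step 3: consequences.* Choose $K$ nearly optimal in Eq. (5), put $v_1=i$, and take the least $\ell$ for which Eq. (7) covers $\tau\le x$. Then $n\sim\ln x/\ln(K/C_0\Gamma)$. By Eq. (6), the cube is good with probability at least $x^{-\lambda'}$ for some $\lambda'<\lambda$. The margin $\lambda-\lambda'$ absorbs constant factors, and the bounds on $C$ and $\chi$ follow.

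If $\beta=2x$, a good cube has $\langle m_i^2\rangle\ge0.9\beta^2$. Also $\langle m_i^4\rangle\le\beta^2\langle m_i^2\rangle$. Hence $\chi_{\rm nl}\ge\beta^3/4$.

If $\mathrm{Prob}(J=0)>0$, we can require all bonds leaving $Q$ to vanish, at a cost $e^{-o(n)}$. The cube is then an isolated ferromagnet. Its connected four-spin function $u_4$ is nowhere positive, by the Lebowitz inequality [14]. Moreover $u_4\le1-3(0.9)^2$ when the four times lie within $x$ of each other. So $\chi_{\rm nl}\ge x^3/5$ for every $\beta\ge2x$.

Finally take $x=L^{d/\lambda}$. The lattice contains of order $L^d/\ln L$ cubes whose defining events are independent. With probability tending to one, one of them is good. At $T=0$ this gives $0.9\le C(x)\le e^{-x\Delta}$. ∎

### B. The disordered phase

The converse bound has to control all rare regions, including those that cooperate across weakly coupled gaps.

**Proposition 2.** *There are positive constants $w_0,\mu_0,c_1$, depending only on $d$, with the following property. Suppose that for some $\mu\ge\mu_0$ and $s>0$,*

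$$
\kappa\equiv\Big[e^{s\mu w+4(d+1)\sqrt w}\,\mathbf 1_{\{|J|>\Gamma e^{-\mu}\}}\Big]_{\rm av}\le c_1,
\qquad w=w_0+\frac{\ln(1+|J|/\Gamma)}{\mu}.\tag{9}
$$

*Let $\lambda_-$ be the supremum of such $s$. Then the system is disordered. For $0<\lambda<\lambda_-$ and all large $x$, uniformly in $L$ and $\beta$,*

$$
\mathrm{Prob}(\chi>x)\le x^{-\lambda},\qquad
\mathrm{Prob}(|\chi_{\rm nl}|>x^3)\le x^{-\lambda},
$$

*and $[C(x)]_{\rm av}\le x^{-\lambda}$ if $\beta\ge2x$. Also $\Delta\ge L^{-d/\lambda}$ with probability tending to one.*

*Proof.* Set $\Gamma=1$. We take $\mu_0$ and the integer $w_0$ large enough for the inequalities below.

*Step 1: percolation.* Put Poisson cuts on each time line at rate 1, and Poisson bridges on each bond $b$ at rate $2|J_b|$ [10]. Points are connected if a path of lines and bridges joins them without passing a cut. Write $\mathbf P$ and $\mathbf E$ for probability and expectation at fixed couplings.

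If $|f|,|f'|\le1$ depend on the spins in disjoint space-time sets $A$ and $B$, then

$$
|\langle ff'\rangle-\langle f\rangle\langle f'\rangle|\le2\,\mathbf P(A\leftrightarrow B).\tag{10}
$$

This is Newman's comparison [15], and we recall its proof. Discretize time, and open each satisfied edge of strength $K_e$ with probability $p_e=1-e^{-2|K_e|}$. Given the spins in $A$ and the states of any other edges, an edge is open with probability at most $p_e$. So two systems with different spins in $A$ can be generated, edge by edge, beneath one independent percolation cluster of $A$. The boundary of that cluster is closed in both systems, and the spins beyond it have the same law. This gives Eq. (10), which survives the continuum limit.

We also use the Harris and van den Berg–Kesten (BK) inequalities in their continuum form [16]. The first says that decreasing events are positively correlated. The second bounds the probability of disjoint connections by the product of their probabilities.

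*Step 2: groups of strong bonds.* Work in a finite set of sites $\Lambda$. Call a bond *strong* if $|J_b|>e^{-\mu}$, and give it the weight $w_b$ of Eq. (9). Start with each strong bond as a separate group. Merge two groups, adding their weights $w$ and $w'$, whenever their distance is at most $\exp\sqrt{\min(w,w')}$. Continue until no merger is possible. This is a variant of cumulative merging [17].

A final group $G$ with $n$ bonds and weight $w$ has at most $2n\le2w/w_0$ sites. Its diameter is at most $\rho(w)=we^{\sqrt{w/2}}$. Let $\hat G$ be the set of sites of $\Lambda$ within distance $r(w)=e^{\sqrt{3w/4}}$ of $G$. By the merging rule, every other group meeting $\hat G$ has weight below $3w/4$.

Heavy groups are rare. Each merger links two bonds at some distance $D$, and these links form a tree. Because

$$
\sqrt w+\sqrt{w'}-\sqrt{w+w'}\ge\tfrac12\sqrt{\min(w,w')},
$$

summing over mergers gives $\sum\ln(1+D)\le4\sum_b\sqrt{w_b}$. A group of weight at least $w$ therefore satisfies

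$$
1\le e^{-s\mu w}\prod_{\rm links}(1+D)^{-d-1}\prod_b e^{s\mu w_b+4(d+1)\sqrt{w_b}} .
$$

There are at most $4^n$ rooted plane trees with $n$ vertices. The sum of $(1+D)^{-d-1}$ over the positions of one bond is at most a constant $A_d\ge1$. Taking $c_1=1/(8A_d)$ makes $\sum_{n\ge1}(4A_d\kappa)^n\le1$. Hence

$$
\mathrm{Prob}(\Lambda\text{ has a group of weight}\ge w)\le d|\Lambda|e^{-s\mu w}.\tag{11}
$$

Let $X_\Omega(\tau)$ be the probability that $\Omega\times[0,\tau]$ is crossed in the time direction. Steps 3 and 4 prove, by induction on the weight, that every group obeys

$$
X_{\hat G}(\tau)\le2\exp(-\tau e^{-\mu w}).\tag{12}
$$

*Step 3: propagation among groups.* Let $\Omega\subset\Lambda$. Suppose that all groups meeting $\Omega$ obey Eq. (12) and have weight at most $w_*$. Put $\epsilon=e^{-\mu w_*}/2$ and $B=w_*\rho(w_*+1)$. We claim that

$$
F(x)\equiv\sum_y\int dt\,(1+|t|)e^{\epsilon|t|+|x-y|}\,\mathbf P\big((x,0)\leftrightarrow(y,t)\text{ in }\Omega\big)\le24e^{\mu B/2}.\tag{13}
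$$

Moreover, $F(x)\le24$ if $x$ is adjacent to a group that is disjoint from $\Omega$ and has weight at least $w_*$.

Split a self-avoiding path into pieces.

- A piece starting at a site that belongs to no group runs up to the next bridge.
- A piece starting in a group $G$ runs to the last visit to $G$ before the path leaves $\hat G$ or ends.

Successive pieces are joined by bridges on bonds that are not strong. The weight in Eq. (13) is submultiplicative, so the BK inequality bounds $F$ by a sum over walks made of such pieces. The first kind of piece contributes at most $\int(1+|t|)e^{-|t|/2}dt=12$. A joining bridge contributes at most $4d\,e^{1-\mu}$. By Eq. (12), a piece in $G$ contributes at most $24|G|e^{\rho(w)+2\mu w}\le e^{\mu\rho(w)/4}$.

Consider a walk with $k$ joining bridges, and let $R$ be the sum of $\rho(w)$ over its group pieces. The walk travels a distance at most $k+R$. Say that a piece has class $j$ if its group has weight in $[j,j+1)$.

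Between two pieces of class $j$ the walk travels at least $r(j)/2$. For different groups this follows from the merging rule. For the same group $G$, the path has left $\hat G$ in between. Either the walk itself has left $\hat G$, or the exit happened during a piece in another group $G'$. If $w'\ge w$, then $G'$ is farther than $r(w)$ from $G$. If $w'<w$, its distance is at least both $2r(w')$ and $r(w)-r(w')$, and hence at least $r(w)/2$.

There are thus at most $1+2(k+R)/r(j)$ pieces of class $j$. Since $\sum_{j\ge w_0}2\rho(j+1)/r(j)\le1/2$, we obtain $R\le B+(k+R)/2$, that is, $R\le k+2B$. Therefore

$$
F\le12e^{\mu B/2}\sum_{k\ge0}\big(48d\,e^{1-3\mu/4}\big)^k\le24e^{\mu B/2}.
$$

If $x$ is adjacent to a heavier group, even the first piece of class $j$ is at least $r(j)/2$ away. The term $B$ then drops out, and the claim is proved.

A connection to a time line extends for one more unit of time with probability at least $1/e$. So Eq. (13) also gives

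$$
X_\Omega(\tau)\le66|\Omega|e^{\mu B/2-\epsilon\tau}.\tag{14}
$$

*Step 4: lifetime of one group.* Let $G$ have $n$ bonds and weight $w$. Apply Step 3 to $\Omega=\hat G\setminus G$ with $w_*=3w/4$. Here $B\le e^{\sqrt w}$, so $X_\Omega(\tau_0)\le1/2$ for $\tau_0=e^{4\mu w/5}$.

Call a unit time window *severed* if each site $x$ of $G$ has exactly one cut in it, at a time $t_x$, and no bond $xy$ inside $G$ has a bridge between $t_x$ and $t_y$. This has probability

$$
p=e^{-|G|}\int_{[0,1]^G}\exp\Big(-2\sum_{\langle xy\rangle}|J_{xy}|\,|t_x-t_y|\Big)\prod_x dt_x .
$$

For each strong bond, restrict the integral so that $t_x$ and $t_y$ share their first $k_b=\lceil\log_2(1+|J_b|)\rceil$ binary digits. These are homogeneous linear conditions modulo 2, so they hold on a set of measure at least $2^{-\sum k_b}$. On that set, each of the at most $2dn$ terms $|J_{xy}||t_x-t_y|$ is at most 1. Hence

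$$
p\ge e^{-(4d+3)n}\,e^{-\mu(w-nw_0)}.
$$

Call a window *free* if it contains no bridge from $G$ to $\Omega$, and no path in $\Omega$ joins such a bridge before the window to one after it. At most $4dn$ bonds leave $G$. Using $F\le24$, the probability that a given one carries the bridge in the window, or the earlier bridge of such a path, is at most $2e^{-\mu}+192d\,e^{-2\mu}\le1/2$. By the Harris inequality, a window is free with probability at least $q=2^{-4dn}$.

A window that is both free and severed separates the past of $G$ from its future within $\hat G$. Severing is independent from window to window, and independent of which windows are free.

Take $M=\lceil2/(pq)\rceil$ consecutive windows. The mean number of free ones is at least $qM$, so at least $qM/2$ are free with probability at least $q/2$. In that case one of the free windows is severed with probability at least $1/2$.

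Now also require that $\Omega$ is not crossed during the intervals of length $\tau_0$ just before and just after these windows. By the Harris inequality, the separation and these two requirements hold together with probability at least $q/16$. They prevent any crossing of $\hat G$ over the time $\tau_1=M+2\tau_0$. Disjoint time intervals are independent, so

$$
X_{\hat G}(\tau)\le2e^{-q\tau/(16\tau_1)}.
$$

Finally,

$$
\frac{16\tau_1}{q}\le\frac{48}{pq^2}+\frac{32\tau_0}{q}\le e^{\mu w}
$$

for large $w_0$. This proves Eq. (12).

*Step 5: response functions.* Let $\Lambda_n$ be the ball around $i$ of radius $R_n=\lceil e^{\sqrt n}\rceil$. Let $n_i$ be the least integer, above a fixed large constant, such that no $\Lambda_n$ with $n\ge n_i$ has a group heavier than $n$. By Eq. (11),

$$
\mathrm{Prob}(n_i>n)\le e^{-s\mu n+O(\sqrt n)}.
$$

For $n\ge n_i$, apply Eq. (13) in $\Lambda_n$ with $w_*=n$, so that $B=o(R_n)$. The cluster of $(i,0)$ reaches distance $R_n$, or time $\pm\tau_n$ with $\tau_n=2R_ne^{\mu n}$, with probability at most $e^{-R_n/2}$. With Eq. (10) this proves Eq. (4), for $r_i=R_{n_i}$.

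Let $\Theta$ be the largest $|t|$ reached by this cluster on an infinite time axis. The same estimate gives

$$
\mathbf E\,\Theta^k\le\mathrm{const}\cdot\tau_{n_i}^k\quad(k=1,3),
\qquad \mathrm{Prob}(\tau_{n_i}>x)\le x^{-s+o(1)}.
$$

By Eq. (10), $C(\tau)\le2\mathbf P(\Theta\ge\tau)$ for $\tau\le\beta/2$, and so $\chi\le4\mathbf E\Theta$. This gives the bounds on $C$ and $\chi$.

Four times divide the time circle into four arcs. If the second longest has length $t$, the times split into two sets at distance at least $t$. The function $u_4$ is a sum of at most four terms, each bounded by a covariance between these sets. Thus $|u_4|\le16\,\mathbf P(\Theta\ge t)$. With one time fixed, the configurations whose second longest arc is at most $t$ have volume at most $(6t)^3$. Hence $|\chi_{\rm nl}|\le\mathrm{const}\cdot\mathbf E\Theta^3$, as required.

For the gap, take $\Lambda$ to be the whole lattice and fix $\eta>0$. By Eq. (11), with probability tending to one no group is heavier than $w_*=(d+\eta)\ln L/(s\mu)$. By Eqs. (10) and (14), every function of the $\sigma^z_j$ then decorrelates in time at a rate at least $\epsilon$. The ground state is strictly positive, so such functions generate all states from it. Thus $\Delta\ge\epsilon=L^{-(d+\eta)/s}/2$. ∎

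## IV. RESULTS IN THE DISORDERED PHASE

We now evaluate $\lambda_\pm$ for the couplings of Eq. (2). Below, $c$ and $C$ denote positive constants depending only on $d$.

**Theorem 1.** *There is a constant $\gamma_0=\gamma_0(d)$ for which the following hold.*

*(a) For every $W\ge1$ and $\gamma\ge\gamma_0$ the system is disordered, and*

$$
c\,\gamma^2/W\le\lambda_-\le\lambda_+\le C\gamma^2/W .
$$

*(b) For every $\eta>0$, once $W$ and $\gamma$ exceed a constant depending on $\eta$ and $d$,*

$$
(e-\eta)\,\gamma^2/W\le\lambda_-\le\lambda_+\le(e+\eta)\,\gamma^2/W .
$$

*(c) Fix $\eta>0$, take $W$ large, and let $L\to\infty$ and then $T\to0$. The average $[\chi]_{\rm av}$ diverges for $\gamma_0^2\le\gamma^2\le(1-\eta)W/e$, and stays bounded for $\gamma^2\ge(1+\eta)W/e$. The same holds for $[\,|\chi_{\rm nl}|\,]_{\rm av}$ with $W/e$ replaced by $3W/e$.*

*Proof.* In Eq. (5) choose $K=C_0\Gamma e^{W/2}$. With $a=C_0^{1/W}\sqrt e\,\gamma$, the Gaussian tail gives, at every field,

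$$
\lambda_+\le\frac{a^2+2\ln(1+a)+C}{W}.\tag{15}
$$

This proves both upper bounds. The inequality $\lambda_-\le\lambda_+$ follows by comparing the two propositions.

For the lower bound in (a), take $\mu=\mu_0W$. A strong bond has $|g|>e^{-\mu_0}\gamma$, and its weight satisfies $\sqrt w\le w\le Cg^2/\gamma^2$. Take $s=c\gamma^2/W$ with $c$ small. For large $\gamma$ the exponent in Eq. (9) is at most $g^2/4$. Hence $\kappa\to0$ as $\gamma\to\infty$, uniformly in $W$.

For (b), take $\mu=\theta W$ with $\theta$ small and $W\ge\mu_0/\theta$. Put $s=(e-\eta)\gamma^2/W$. A strong bond has $|g|>e^{-\theta}\gamma$, and

$$
\mu w\le W\big[\theta(w_0+1)+\ln_+(|g|/\gamma)\big].
$$

Since $e\ln_+t\le t^2/2$,

$$
s\mu w\le(1-\eta/e)\,g^2/2+e^2\theta(w_0+1)\,g^2 .
$$

Choose $\theta$ so that the last term is at most $\eta g^2/(8e)$. For large $\gamma$, the term $4(d+1)\sqrt w$ obeys the same bound. The exponent in Eq. (9) is then at most $[1-\eta/(2e)]\,g^2/2$, and again $\kappa\to0$.

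For (c), Proposition 1 at $\beta=2x$ gives, for every $\lambda>\lambda_+$ and small $T$,

$$
[\chi]_{\rm av}\ge(2T)^{\lambda-1},\qquad[\,|\chi_{\rm nl}|\,]_{\rm av}\ge(2T)^{\lambda-3}.
$$

By Proposition 2, the first average is bounded if $\lambda_->1$ and the second if $\lambda_->3$. Now use Eq. (15) and part (b). ∎

For the Gaussian model, part (a) shows that $z$ is of order $\Gamma^{-2}$ at large field. The Griffiths phase thus extends to every finite $\Gamma$, and its singularities are bounded above and below by powers. Part (b) determines the exponent asymptotically:

$$
z=[1+o(1)]\,\frac{dW}{e\,\Gamma^{2/W}} .\tag{16}
$$

The ratio $W/\gamma^2$ is unrestricted in this limit, so Eq. (16) covers both weak and arbitrarily strong singularities. To this order, $d/z$ solves $[(|J|/\Gamma)^{d/z}]_{\rm av}=1$, which is the known equation for the chain [18]. Frustration does not affect the leading term.

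## V. RESULTS AT THE CRITICAL POINT

Proposition 1 assumes nothing about the phase. It therefore applies at the transition, even though $\Gamma_c$ is unknown.

**Theorem 2.** *For the couplings of Eq. (2), $\Gamma_c\le\gamma_0^W$. At every field $0<\Gamma\le\gamma_0^W$,*

$$
\mathrm{Prob}\big(\Delta\le L^{-cW}\big)\to1\quad\text{as }L\to\infty,\tag{17}
$$

*and, at $T=0$ for large $\tau$ and $L\ge\ln\tau$,*

$$
[C(\tau)]_{\rm av}\ge\tau^{-C/W}.\tag{18}
$$

*Proof.* The bound on $\Gamma_c$ is Theorem 1(a). For $\gamma\le\gamma_0$, Eq. (15) gives $\lambda_+\le C/W$. Apply Proposition 1. ∎

If the typical critical gap scales as $L^{-z_c}$, then $z_c\ge cW$. No finite value, such as the estimate $z_c\simeq1.5$ of Ref. [3], can hold for all $W$. The same lower bound applies as the transition is approached from the disordered side.

Likewise, no positive decay exponent for the critical autocorrelation can hold for all $W$. This applies to the value $2/3$ of Ref. [3] and to the fitted value $0.6$ of Ref. [8]. If these critical exponents are universal, then $z_c=\infty$ and $[C(\tau)]_{\rm av}$ decays more slowly than any power.

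The conclusion does not rely on unbounded couplings. Let $|J|=U^W$ with a random sign, where $U$ is uniform on $[0,1]$. Fix a small $\theta>0$ and take $W$ large.

- For $\Gamma\ge(1-\theta)^W$, take $\mu=\theta W$ and $s=1/\mu$. A bond is strong with probability at most $2\theta$, and $w\le w_0+3$. So Eq. (9) holds, and the system is disordered.
- For $\Gamma\le(1-\theta)^W$, the choice $K=(1-\theta/2)^W$ in Eq. (5) gives $\lambda_+\le C/W$.

Equations (17) and (18) thus hold at the transition of this model too. At $\Gamma=(1-\theta)^W$ it is disordered and has a divergent linear susceptibility.

## VI. CONCLUSIONS

We have bounded the Griffiths singularities of the quantum Ising spin glass from both sides, in every $d\ge2$. For broad distributions the bounds fix $z$ asymptotically, and they give three regimes within the disordered phase. As the field is lowered, both susceptibilities are at first finite. The non-linear one begins to diverge at $\Gamma^{2/W}\simeq3W/e$, and the linear one at $\Gamma^{2/W}\simeq W/e$. The system remains disordered down to a value of $\Gamma^{2/W}$ that does not grow with $W$. At the transition, conventional scaling with a finite universal $z$ is excluded.

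Several points remain open.

- Our constants are large. The divergences are proved for large $W$, and not for $W=1$.
- At fixed $W$ and $\Gamma$ we bracket the tail exponent, but do not prove that a single limiting exponent exists.
- The divergence of $\chi_{\rm nl}$ is proved for its mean absolute value. The lower bound on its tail at exactly $T=0$ needs some dilution, however small.
- We do not prove that $\Gamma_c>0$, nor that $z_c=\infty$ for a fixed distribution. The latter, predicted in Refs. [6,7], follows from Theorem 2 if $z_c$ is universal.

## REFERENCES

[1] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[2] B. M. McCoy, Phys. Rev. Lett. **23**, 383 (1969); D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[3] H. Rieger and A. P. Young, Phys. Rev. B **54**, 3328 (1996); cond-mat/9512162.

[4] M. Guo, R. N. Bhatt and D. A. Huse, Phys. Rev. B **54**, 3336 (1996).

[5] R. R. P. Singh and A. P. Young, Phys. Rev. E **96**, 022139 (2017).

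[6] O. Motrunich, S.-C. Mau, D. A. Huse and D. S. Fisher, Phys. Rev. B **61**, 1160 (2000).

[7] R. Miyazaki and H. Nishimori, Phys. Rev. E **87**, 032154 (2013); D. A. Matoz-Fernandez and F. Romá, Phys. Rev. B **94**, 024201 (2016).

[8] M. Bernaschi, I. González-Adalid Pemartín, V. Martín-Mayor and G. Parisi, Nature **631**, 749 (2024).

[9] L. Brodoloni, G. E. Astrakharchik, S. Giorgini and S. Pilati, arXiv:2602.20108.

[10] M. Campanino, A. Klein and J. F. Perez, Commun. Math. Phys. **135**, 499 (1991); M. Aizenman, A. Klein and C. M. Newman, in *Phase Transitions: Mathematics, Physics, Biology* (World Scientific, 1993); A. Klein, Ann. Probab. **22**, 1227 (1994).

[11] T. Senthil and S. Sachdev, Phys. Rev. Lett. **77**, 5292 (1996).

[12] M. J. Thill and D. A. Huse, Physica A **214**, 321 (1995).

[13] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).

[14] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974).

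[15] C. M. Newman, in *Probability and Phase Transition*, edited by G. Grimmett (Kluwer, 1994).

[16] C. Bezuidenhout and G. Grimmett, Ann. Probab. **19**, 984 (1991).

[17] L. Ménard and A. Singh, arXiv:1502.06982.

[18] F. Iglói and H. Rieger, Phys. Rev. E **58**, 4238 (1998).
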